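\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Hard Heegaard diagrams of the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Heegaard diagram is pseudominimal if its number of crossings cannot be lowered by replacing one of its two meridian systems.
We construct, in each genus at least $30$, infinitely many pseudominimal diagrams of the $3$-sphere with no cancelling pair, which answers a question of Waldhausen negatively for the $3$-sphere.
To simplify these diagrams one system at a time, one must first increase the number of crossings by a fixed proportion.
For handle slides we prove such a linear lower bound in each genus at least $3$, and this range is optimal.
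\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A diagram of a Heegaard splitting is a pair $(\alpha,\beta)$ of complete meridian systems, one for each handlebody, and its number of {\it crossings} is the geometric intersection number $i(\alpha,\beta)$.
A classical approach to the $3$-sphere, going back to Whitehead \cite{Wh} and to Volodin, Kuznetsov and Fomenko \cite{VKF}, is to lower this number step by step until the standard diagram appears.
Homma, Ochiai and Takahashi \cite{HOT} proved that this succeeds in genus two: every nonstandard diagram of the $3$-sphere has a wave, and so admits a handle slide which removes crossings.
In higher genus there are nonstandard diagrams without waves \cite{VK}, \cite{O1}, \cite{Mor}.
Ochiai \cite{O2} found one which also has no {\it cancelling pair}, that is, no curves of $\alpha$ and $\beta$ meeting exactly once.

A much stronger operation is a {\it one-sided move}, which replaces one of the two systems by an arbitrary complete meridian system of the same handlebody.
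A diagram is {\it pseudominimal} if no one-sided move lowers its number of crossings, and {\it minimal} if no diagram of the splitting has fewer crossings.
Reduction to pseudominimal diagrams was considered by Haken \cite{Ha} and Waldhausen \cite{Wa}, and Waldhausen asked whether a pseudominimal diagram which is not minimal must have a cancelling pair (see \cite{BM}).
A positive answer for the $3$-sphere would allow one to trivialize every diagram by descent and cancellation.
Birman and Montesinos \cite{BM} showed that a pseudominimal diagram of $L(7,2)$ need not be minimal.
Further examples in other manifolds are in \cite{BM} and \cite{Os}, and the case of the $3$-sphere is discussed in \cite{Mon}.

We show that the answer is negative for the $3$-sphere, and that descent cannot be repaired by allowing finitely many exceptions or a sublinear number of extra crossings.
The main result, Theorem \ref{thm:main}, gives for each $g\geq 30$ pseudominimal genus-$g$ diagrams of the $3$-sphere with no cancelling pair and with an arbitrarily large number $n$ of crossings.
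Any sequence of one-sided moves which simplifies such a diagram passes through more than $(1+\frac{1}{160g})n$ crossings.
For handle slides, Theorem \ref{thm:slides} gives the bound $(1+\frac1{g+1})n$ for each $g\geq3$, whereas no increase is needed in genus two by \cite{HOT}.
Both theorems hold for sufficiently stabilized splittings of every closed orientable $3$-manifold.

We know of no earlier pseudominimal diagram of the $3$-sphere without a cancelling pair, and of no earlier lower bound for the extra crossings which grows with $n$.
For Reidemeister moves on diagrams of split links, an unbounded increase was established by Lunel, de Mesmay and Spreer \cite{LMS}.
All our moves keep the genus fixed, and we make no claim about simplifications which use stabilization.
We also leave open whether the main theorem holds for $3\leq g\leq 29$.

Our method is to choose a multicurve $\mu$ whose intersection with $\alpha$ grows under every permitted change of $\alpha$, and then to make the meridians of the other handlebody run many times along $\mu$.
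This is done by twisting along a disk, so the splitting is unchanged.
For one-sided moves, the disk appears only after three destabilizations.
The main point is that the three extra handles offer no shortcut to curves which run along $\mu$.

In what follows, manifolds are orientable.
A {\it meridian} of a handlebody is an essential simple closed curve on its boundary which bounds a disk in it.
A {\it complete system} of a genus-$g$ handlebody consists of $g$ disjoint, homologically independent meridians, and is considered up to isotopy.
We write $T_\nu$ for the Dehn twist about a curve $\nu$.
The letter $C$ denotes constants, not always the same, which do not depend on the twisting exponents being chosen at that point.

\section{Meridian systems of a handlebody}
\label{sec:systems}

Let $V$ be a handlebody of genus $g\geq2$ with boundary $\Sigma$.
An {\it elementary move} changes a complete system into another by replacing one curve with a curve disjoint from the whole system.
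A handle slide is the special case in which the new curve, the old curve and a third curve of the system cobound a pair of pants.

The next lemma is a geometric form of Whitehead's reduction theorem; see \cite{Wh}, \cite{Wa} and \cite{Z}.
We include the proof by disk surgery.

\begin{lemma}
Let $\lambda$ be a multicurve on $\Sigma$.
Any two complete systems $\alpha$ and $\alpha'$ of $V$ are joined by elementary moves through systems whose intersection numbers with $\lambda$ are at most $\max\{i(\alpha,\lambda),i(\alpha',\lambda)\}$.
\label{lem:surgery}
\end{lemma}

\begin{proof}
Put $\alpha$, $\alpha'$ and $\lambda$ pairwise in minimal position, with no triple points.
Span $\alpha$ and $\alpha'$ by systems of disks which meet each other only in arcs.
The weight of a subdisk will be the number of its intersection points with $\lambda$.

Suppose that $i(\alpha,\alpha')>0$.
Among the subdisks cut off from a disk of either system by one arc of intersection, take those of least weight, and let $\Delta$ be one which is minimal under inclusion.
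Then $\Delta$ contains no other arc of intersection.
By symmetry, assume that $\Delta$ lies in a disk of $\alpha'$.
Its arc divides a disk $D$ of $\alpha$ into $\Delta_1$ and $\Delta_2$.
The disks $\Delta\cup\Delta_1$ and $\Delta\cup\Delta_2$ can be pushed off the disks of $\alpha$, and by the choice of $\Delta$ neither has greater weight than $D$.
Their boundaries add up to $\partial D$ in homology, so one of them can replace $\partial D$ in $\alpha$.
This elementary move lowers $i(\alpha,\alpha')$ and does not raise $i(\alpha,\lambda)$.

We may therefore assume that the systems are disjoint.
They are two bases of the kernel of $H_1(\Sigma;\mathbb Q)\to H_1(V;\mathbb Q)$.
By the symmetric exchange property of bases, for $a\in\alpha\setminus\alpha'$ there is $a'\in\alpha'\setminus\alpha$ such that $a'$ can replace $a$ in $\alpha$ and $a$ can replace $a'$ in $\alpha'$.
One of these two moves does not raise the intersection number with $\lambda$.
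It increases the number of common curves, and we finish by induction.
\end{proof}

Cutting $\Sigma$ along a complete system $\alpha=\{\alpha_1,\dots,\alpha_g\}$ gives a planar surface $P$.
We call its $2g$ boundary circles {\it holes}.
The {\it turns} of a multicurve transverse to $\alpha$ are its arcs in $P$.

Consider a nontrivial elementary move $\alpha\to\alpha'$ which replaces $\alpha_j$ by $\gamma\subset P$, and let $Z$ be the set of holes on one side of $\gamma$.
Both $Z$ and its complement contain at least two holes.
Each contains exactly one hole of $\alpha_j$, since $\alpha'$ is homologically independent.
Define the {\it cost} of a turn for this move to be half the number of its ends not on $\alpha_j$, plus $1$ if exactly one of its ends lies in $Z$.
The cost is at most $2$, and depends only on the holes which the turn joins.
By taking geodesic representatives, we obtain the following.

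\begin{lemma}
If $\beta$ is in minimal position with $\alpha$, then $i(\alpha',\beta)$ is at least the total cost of the turns of $\beta$.
\label{lem:cost}
\end{lemma}

\section{Twisting along a disk}
\label{sec:twisting}

Let $F$ be a closed surface of genus $k\geq2$ with a hyperbolic metric.
We use the following result of Masur and Schleimer \cite[Theorem 10.1]{MS}.

\begin{theorem}
Let $U$ be a handlebody bounded by $F$, and let $\nu$ be a simple closed curve which intersects every meridian of $U$ essentially.
Then the projection of the set of meridians to the arc complex of the annular cover associated with $\nu$ has diameter at most $5$.
\label{thm:MS}
\end{theorem}

Fix a geodesic multicurve $\kappa$ on $F$.
A multicurve in minimal position with $\kappa$ is cut by $\kappa$ into arcs, which we call its {\it passages}.
Two passages are {\it parallel} if they are properly isotopic in $F$ cut along $\kappa$.
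We say that $\gamma$ {\it carries $p$ copies of $\nu$} if, in every parallel class, $\gamma$ has at least $p$ times as many passages as $\nu$.

The {\it winding} of an arc in a collar of a simple closed geodesic $\nu$ is the signed length of its orthogonal projection to $\nu$, divided by the length of $\nu$.
The next lemma rests on standard estimates for twisting numbers; compare \cite[Section 3]{Mi}.

\begin{lemma}
Let $\nu_1,\dots,\nu_r$ be disjoint simple closed geodesics, and let $A$ be a thin collar of $\nu_1$.
Let $\mathcal D$ be a set of curves, all crossing $\nu_1$ essentially, which is either finite or the set of all meridians of a handlebody.
There is a constant $C$ such that, for all $\gamma\in\mathcal D$ and all $T=\prod T_{\nu_i}^{L_i}$, the geodesic $T(\gamma)$ contains $i(\gamma,\nu_1)$ disjoint arcs crossing $A$, each with winding within $C$ of $L_1$.

Consequently, if $\nu_1$ crosses $\kappa$, then after enlarging $C$ the passages of $T(\gamma)$ inside $A$ carry $i(\gamma,\nu_1)(|L_1|-C)$ copies of $\nu_1$.
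\label{lem:spiral}
\end{lemma}

\begin{proof}
Fix a lift $\tilde\nu_1$ to the hyperbolic plane, and measure lengths along it in units of the length of $\nu_1$.
The twisting number of a geodesic crossing $\tilde\nu_1$ is the signed length of its whole projection to $\tilde\nu_1$.
It differs from the winding of the corresponding arc in $A$ by an amount bounded in terms of $A$.
Up to a bounded error, the difference of two twisting numbers counts the intersections of the two geodesics in the annular cover.
Hence the lifts of the curves of $\mathcal D$ have uniformly bounded twisting numbers, by finiteness or by Theorem \ref{thm:MS}.

Consider the two complementary regions of the preimage of $\bigcup\nu_i$ adjacent to $\tilde\nu_1$.
Away from the twisting annuli, a suitable lift of $T$ fixes one region and translates the other by $L_1$.
Each of their boundary geodesics other than $\tilde\nu_1$ cuts off a half-plane which is disjoint from its translates along $\tilde\nu_1$, and whose projection therefore has length at most $1$.
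So $T$ changes each twisting number by $L_1$, with error at most $2$.
This proves the first assertion.

Since $A$ is thin, $\kappa$ cuts it into rectangles, one around each passage of $\nu_1$.
An arc with winding $L$ runs through each rectangle at least $|L|-C$ times, which proves the second assertion.
\end{proof}

Let $H$ be a handlebody bounded by $F$.
A {\it handle curve} of $H$ is the boundary of a disk which cuts off a solid torus.
Any two handle curves are related by an orientation-preserving homeomorphism of $H$.

Given a nonseparating meridian $m$, we say that a curve {\it surrounds} $m$ if it bounds a one-holed torus containing $m$.
Such a curve is a band sum of two copies of $m$, and is a handle curve.
For any finitely many essential curves not isotopic to $m$, some curve surrounding $m$ intersects them all essentially.
To find one, apply a high power of a pseudo-Anosov map of $F\setminus m$ to any curve surrounding $m$.

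\begin{prop}
Let $(H,U_0)$ be a stabilized Heegaard splitting with surface $F$, let $c$ be a handle curve of $H$ crossing $\kappa$, and let $\eta>0$.
There are disjoint curves $b_1,\dots,b_k$ with the following property.
For arbitrarily large integers $p$, there are a handlebody $U$ bounded by $F$ and an integer $K>0$ such that
\begin{enumerate}
\item the splitting $(H,U)$ is homeomorphic to $(H,U_0)$,
\item every meridian of $U$ carries $p$ copies of $c$, and
\item the curves $T_c^K(b_j)$ form a complete system of $U$, and $K\,i(b_j,c)\leq(1+\eta)p$ for each $j$.
\end{enumerate}
\label{prop:twist}
\end{prop}

\begin{proof}
Since the splitting is stabilized, some meridian $m_0$ of $H$ meets a meridian of $U_0$ exactly once.
Let $S$ be the connected sum of a one-holed torus and $k-2$ projective planes.
The orientable $I$-bundle over $S$ is a genus-$k$ handlebody.
A nonseparating curve in the one-holed torus lifts to a curve on the horizontal boundary which meets a vertical disk once.
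A curve and a disk meeting once determine a solid torus summand of a handlebody, so we can identify the bundle with $U_0$ in such a way that this lift is $m_0$.

Let $e$ be the core of the vertical boundary annulus.
It is disjoint from $m_0$.
Every meridian of $U_0$ meets $e$, because the horizontal boundary is incompressible.
In fact it meets $e$ at least twice, since otherwise a band sum of two copies of it along $e$ would be a meridian missing $e$.
In particular $e$ is not isotopic to $m_0$.
On the other hand, vertical disks provide a complete system $b_1^0,\dots,b_k^0$ with $i(b_j^0,e)=2$.

Choose $d_0$ surrounding $m_0$ with $a=i(d_0,e)>0$, and put $c_0=T_e^L(d_0)$.
This curve still surrounds $m_0$, and so it is a handle curve of $H$.
Apply Lemma \ref{lem:spiral} to $d_0$ with exponent $L$, and to the meridians of $U_0$ with exponent $0$.
Counting intersections in the collar of $e$ gives $i(\gamma,c_0)\geq 2a(L-C)$ for every meridian $\gamma$ of $U_0$.
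We also have $i(b_j^0,c_0)\leq 2aL+C$.
Fixing a large $L$, we obtain an integer $w>0$ such that
\[
i(\gamma,c_0)\geq w \ \text{ for all meridians $\gamma$ of $U_0$},\qquad i(b_j^0,c_0)\leq(1+\eta/2)\,w .
\]

Let $h$ be an orientation-preserving homeomorphism of $H$ taking $c_0$ to $c$, and put $b_j=h(b_j^0)$.
Let $U$ be the handlebody whose meridians are the images of those of $U_0$ under $T_c^Kh$.
This map extends over $H$, which gives (1).
By Lemma \ref{lem:spiral}, statement (2) holds with $p=w(K-C)$ for some integer $C$.
Then (3) holds for all large $K$.
\end{proof}

\section{Diagrams which are hard for handle slides}
\label{sec:slides}

Proposition \ref{prop:twist} already suffices for handle slides.

\begin{theorem}
Every stabilized Heegaard splitting of genus $g\geq3$ has diagrams, with arbitrarily large numbers $n$ of crossings, with the following property.
Any sequence of handle slides leading to a diagram with fewer than $n$ crossings passes through a diagram with more than $(1+\frac1{g+1})n$ crossings.
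\label{thm:slides}
\end{theorem}

\begin{proof}
Let $V$ be the first handlebody and $\alpha$ a complete system of $V$.
We use Section \ref{sec:twisting} with $H=V$ and $\kappa=\alpha$, so that passages are turns.
Call a turn an {\it $i$-turn} if it joins the two holes of $\alpha_i$.
Fix $\eta>0$ with $(1+\eta)^3(1+\frac1{g+1})<1+\frac1g$.

Draw in $P$ two $1$-turns and one $i$-turn for each $i\geq2$, all disjoint, so that the two $1$-turns separate the holes of $\alpha_2$ from those of $\alpha_3$.
Arrange that they close up to disjoint curves $a_1,a_1',a_2,\dots,a_g$.
These curves are pairwise nonisotopic.
The two $1$-turns are opposite sides of a rectangle in the ball obtained by cutting $V$ along the disks of $\alpha$.
So $a_1$ and $a_1'$ cobound an annulus in $V$, and $T_{a_1}T_{a_1'}^{-1}$ extends over $V$.

Choose a curve $d$ which surrounds $\alpha_1$ and intersects all these curves.
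Put $r_1=i(d,a_1)+i(d,a_1')$ and $r_i=i(d,a_i)$ for $i\geq2$.
For a common multiple $M$ of the $r_i$, let
\[
c=\bigl(T_{a_1}T_{a_1'}^{-1}\bigr)^{M/r_1}\,T_{a_2}^{M/r_2}\cdots T_{a_g}^{M/r_g}(d).
\]
The twists about $a_2,\dots,a_g$ fix $\alpha_1$, and the remaining factor extends over $V$.
Hence $c$ is a handle curve.
We have $i(\alpha,c)\leq gM+C$, and by Lemma \ref{lem:spiral} the number of $i$-turns of $c$ is at least $M-C$ for each $i$.
Fixing a large $M$, we obtain an integer $N$ such that the number of $i$-turns of $c$ is at least $N$ for each $i$, and $i(\alpha,c)\leq(1+\eta)gN$.

Take $p$ and $U$ from Proposition \ref{prop:twist}, and put $Q=gpN$.
For every complete system of $U$ and every $i$, the number of $i$-turns is at least $Q$.
The system in part (3) of the proposition meets $\alpha$ at most $(1+\eta)^2gQ+C$ times.
Let $\beta$ be a complete system of $U$ minimizing $n=i(\alpha,\beta)$.
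For large $p$ we have
\[
gQ\leq n\leq(1+\eta)^3gQ .
\]

A sequence of slides from $(\alpha,\beta)$ to a diagram with fewer crossings must change $\alpha$.
The first slide which does so replaces some $\alpha_j$ by a curve enclosing just one hole of $\alpha_j$ and one hole of another curve $\alpha_i$.
The new curve crosses every $i$-turn and every $j$-turn of the current system of $U$.
So the resulting diagram has at least $(g-1)Q+2Q>(1+\frac1{g+1})n$ crossings.
\end{proof}

\section{A multicurve without shortcuts}
\label{sec:model}

From now on $g\geq30$ and $k=g-3$.
We construct a genus-$g$ surface $\Sigma$, a system $\alpha$ and a multicurve $\mu$.

In an oriented $2$-sphere, draw the prism graph formed by two cycles $A_1\cdots A_k$ and $A'_1\cdots A'_k$ and the edges $A_iA'_i$.
The cycles bound two disjoint disks, the {\it caps}.
We call the vertices
\[
A_2,A_4,\dots,A_{24},\qquad A'_1,A'_3,\dots,A'_{23}
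\]
{\it special}.
No two of them are adjacent.
Order each of these two lists in the direction of the oriented boundary of its cap.
Divide it into two groups of six consecutive terms, and each group into three consecutive pairs.
Number the groups $1,2,3,4$.
Name the three pairs in group $u$ as $(Y_{uv},X_{uv})$ for $v\in\{1,2,3,4\}\setminus\{u\}$, with $Y_{uv}$ coming first.

Inside the caps, add six vertices $O_1,\dots,O_6$ and the following disjoint {\it thin} edges.
\begin{itemize}
\item Join $Y_{uv}$ to $X_{uv}$ by two parallel edges running close to the boundary of the cap. The one nearer the boundary is {\it low}, and the other is {\it high}.
\item For $u\leq4$, join $O_u$ to each $Y_{uv}$ by an edge, called a {\it leg}.
\item Join $O_5$ to $A_{25},A_{26},A_{27}$, and join $O_6$ to $A'_{25},A'_{26},A'_{27}$.
\end{itemize}
We assign the indices $v$ within each group so that the cyclic orders of the legs at $O_1,\dots,O_4$ are those of the edges of a tetrahedron drawn on an oriented sphere.
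Finally, replace each edge of the prism by four parallel {\it thick} edges.

Removing a small disk around each of the $2k+6=2g$ vertices gives a planar surface $P$.
Glue $X_{uv}$ to $X_{vu}$, $Y_{uv}$ to $Y_{vu}$, and $A_i$ to $A'_i$ for $i=25,26,27$.
Glue $O_1$ to $O_5$, $O_2$ to $O_6$, and $O_3$ to $O_4$.
Glue the remaining holes in arbitrary pairs.
Each gluing reverses orientation and matches the ends of edges, thin with thin.
This gives $\Sigma$.
The holes become a system $\alpha$, which determines a handlebody $V$.
The edges become a multicurve $\mu$ with
\[
s=12k+42=12g+6
\]
turns.
The twelve curves of $\alpha$ coming from special holes are {\it special}.
The others are {\it ordinary}, and their union is denoted by $\kappa$.

\begin{lemma}
For every nontrivial elementary move on $\alpha$, the total cost of the turns of $\mu$ is at least $s+1$.
\label{lem:cut}
\end{lemma}

\begin{proof}
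Let $\alpha_j$ and $Z$ be as in Section \ref{sec:systems}.
We must show that the number of edges leaving $Z$ exceeds $|\mu\cap\alpha_j|$, which is the degree of either hole of $\alpha_j$.
The prism holes have degrees between $12$ and $15$, and the holes $O_i$ have degree $3$.

Suppose that $Z$ and its complement each contain at least two prism holes.
Then at least four edges of the prism leave $Z$.
Indeed, if $Z$ splits both cycles, each contributes two edges.
If it splits just one, that cycle contributes two, and there are at least two edges $A_iA'_i$.
If it splits neither, all $k$ edges $A_iA'_i$ leave $Z$.
So at least $16$ thick edges leave $Z$, which suffices.

Otherwise we may assume that $Z$ contains at most one prism hole.
Each $O_i$ is joined to three distinct prism holes.
If $Z$ has no prism hole, at least six edges leave it, while $|\mu\cap\alpha_j|=3$.
If $Z$ consists of a prism hole of degree $\delta$ and $r\geq1$ of the holes $O_i$, then at least $\delta+r$ edges leave it, while $|\mu\cap\alpha_j|\leq\delta$.
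\end{proof}

The curves of $\alpha$ are dual to a basis of $\pi_1(V)$, and a path transverse to $\alpha$ reads a word in this basis.
For $u<v$, let $y_{uv}$ be the letter read on leaving $P$ through $Y_{uv}$, and $x_{uv}$ the letter read on leaving $P$ through $X_{vu}$.

The thin ends at a hole $Y_{uv}$ occur in the order low, high, leg.
So the gluing of two $Y$-holes matches leg with low and high with high, and the gluing of two $X$-holes matches low with high.
The strand of $\mu$ which starts along the leg $O_uY_{uv}$ therefore continues along the low edge $Y_{vu}X_{vu}$, the high edge $X_{uv}Y_{uv}$, the high edge $Y_{vu}X_{vu}$, the low edge $X_{uv}Y_{uv}$, and the leg $Y_{vu}O_v$.
Call this arc $e_{uv}$.
It reads the word
\[
z_{uv}=y_{uv}x_{uv}y_{uv}x_{uv}y_{uv}.
\]

In $\Sigma$ cut along $\kappa$, let $R$ be a regular neighborhood of the union of the holes $O_1,\dots,O_4$ and the six arcs $e_{uv}$.
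By our choice of cyclic orders, $R$ is planar.
Its boundary consists of these four holes and four curves $f_1,\dots,f_4$, where $f_i$ follows the three arcs not incident to $O_i$.
The curves $f_i$ are disjoint from $\mu\cup\kappa$.

Let $H$ be obtained from $V$ by attaching $2$-handles along $f_1,f_2,f_3$, and put $F=\partial H$ and $m=f_4$.
We regard $\mu$, $\kappa$ and $m$ as lying on both $\Sigma$ and $F$.

\begin{lemma}
The manifold $H$ is a handlebody of genus $k$, the multicurve $\kappa$ is nonseparating in $F$, and $m$ is a nonseparating meridian of $H$.
If $U$ is a handlebody bounded by $F$, and $W$ is the union of $U$ with the three $2$-handles, then $(V,W)$ is the three-fold stabilization of $(H,U)$.
\label{lem:H}
\end{lemma}

\begin{proof}
The curve in $P$ which tightly encloses $X_{uv}$, $Y_{uv}$ and the two thin edges between them bounds a disk $D_{uv}$ in $V$.
It crosses $e_{uv}$ once and misses the other five arcs.
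Hence the disjoint disks $D_{23},D_{13},D_{12}$ meet $f_1,f_2,f_3$ respectively in one point, and have no other intersections with these three curves.
This proves that $H$ is a handlebody, and also the last assertion.

It further shows that $f_1,f_2,f_3$ and the curves of $\kappa$ are independent in $H_1(\Sigma)$, so $\kappa$ is nonseparating in $F$.
Capping off all boundary circles of $R$ except $m$ gives a disk in $H$ bounded by $m$.
In $H_1(F)$ the contributions of $O_3$ and $O_4$ cancel, so $m$ is a signed sum of two distinct curves of $\kappa$.
Thus $m$ is nonseparating.
\end{proof}

The group $G=\pi_1(H)$ is generated by the same $g$ letters.
Its relations say that the product of the words $z_{uv}^{\pm1}$ around each face of the tetrahedron is trivial.
Cutting $V$ along the disks of $\alpha$ gives a ball, so an arc in $F$ or $\Sigma$ running from one ordinary hole to another determines an element of $G$, which we call its {\it label}.
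For an arc in $\Sigma$, the label is represented by the word read along its interior.

\begin{lemma}
The word read by an arc of $\mu\setminus\kappa$ is the unique shortest word representing its label.
Every component of $\mu$ crosses $\kappa$, and $\mu$ is in minimal position with $\kappa$ on $F$.
\label{lem:geodesic}
\end{lemma}

\begin{proof}
No thick edge joins two special holes.
So every component of $\mu$ crosses $\kappa$, and up to inversion each arc reads the empty word, $x_{uv}$, $y_{uv}$ or $z_{uv}$.
The first assertion is clear for the empty word.
We prove it for every positive word in $x_{uv}$ and $y_{uv}$.

Give the vertices of the tetrahedron the heights $h_u=0$, $h_v=1$, and $1/2$ for the other two.
Send $x_{ab}$ and $y_{ab}$ to $h_b-h_a$, and the ordinary letters to $0$.
This respects the relations, and defines a homomorphism $G\to\mathbb R$.
Among the letters and their inverses, $x_{uv}$ and $y_{uv}$ have value $1$ and all others have smaller value.
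Thus a word which equals in $G$ a positive word of length $r$ in these two letters has length at least $r$.
If it has length $r$, it is itself a positive word in these letters.

It remains to see that $x_{uv}$ and $y_{uv}$ freely generate a subgroup of $G$.
For each edge $ab$, the elements $x_{ab}y_{ab}$ and $z_{ab}$ form a basis of $\langle x_{ab},y_{ab}\rangle<\pi_1(V)$.
The relations merely eliminate the three elements $z_{ab}$ whose edges are not incident to $u$.
So $x_{uv}y_{uv}$ and $z_{uv}$ belong to a free basis of $G$, as required.

Finally, an arc of $\mu\setminus\kappa$ bounding a bigon in $F$ would have trivial label and both ends on the same hole.
But an arc with trivial label is a single edge, and it joins distinct holes.
\end{proof}

Let $\Omega\subset H$ be the union of $F$ and the three solid $2$-handles.
It contains $\Sigma$, and $\pi_1(\Omega)$ is the free product of $\pi_1(F)$ and a free group of rank three.
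The next lemma says that homotopy in $\Omega$ does not shorten curves which run along $\mu$.

\begin{lemma}
Let $\lambda\subset\Sigma$ be a multicurve transverse to $\alpha$.
Suppose that its components are homotopic in $\Omega$ to simple closed geodesics of $F$ which together carry $Q$ copies of $\mu$.
Then $|\lambda\cap\alpha|=Qs+t$ with $t\geq0$.
Moreover, if each arc of $\mu\setminus\kappa$ is listed $Q$ times, then all but at most $t$ of the listed arcs are matched by subarcs of $\lambda$ with the same word and the same end holes, and these subarcs have disjoint interiors.
\label{lem:shortcut}
\end{lemma}

\begin{proof}
Let $\gamma$ be a component of $\lambda$ whose geodesic $\bar\gamma$ crosses $\kappa$.
The lifts of $\kappa$ to the universal cover of $\Omega$ are disjoint separating lines, and so are dual to a tree.
A lift of $\bar\gamma$ lies in a copy of the universal cover of $F$.
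It crosses a sequence of distinct lines $\Lambda_j$, $j\in\mathbb Z$, and so it traces a line in the tree.

The corresponding lift $\tilde\gamma$ of $\gamma$ is periodic under the same covering transformation.
Hence it crosses every $\Lambda_j$, and does so finitely many times.
Mark its first crossing with each $\Lambda_j$.
These crossings occur in the order of $j$, have the same directions as those of the lift of $\bar\gamma$, and form a periodic set.
They divide $\gamma$ into subarcs, one for each passage of $\bar\gamma$.

A subarc and its passage are homotopic in $\Omega$ through paths with ends on $\kappa$.
They have the same end holes.
They also have the same label, since the curves of $\kappa$ bound disks in $H$.
Suppose that the passage is parallel to an arc $\tau$ of $\mu\setminus\kappa$.
By Lemma \ref{lem:geodesic}, the subarc has at least as many turns as $\tau$, and has strictly more unless it reads the same word.

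Assign distinct parallel passages to the listed arcs and add these inequalities.
Since $|\lambda\cap\alpha|$ is the number of turns of $\lambda$, both assertions follow.
\end{proof}

\section{Pseudominimal diagrams without cancelling pairs}
\label{sec:main}

Consider a genus-$g$ Heegaard splitting which is stabilized at least four times.
It is the three-fold stabilization of a stabilized splitting of genus $k$, which we write as $(H,U_0)$ with $H$ as in Section \ref{sec:model}.
Fix $\eta>0$ so small that
\begin{equation}
(1+\eta)^3\Bigl(1+\frac1{160g}\Bigr)<1+\frac1{13s}
\quad\text{and}\quad
\bigl((1+\eta)^3-1\bigr)ks<\frac12 .
\label{eq:eta}
\end{equation}
This is possible because $13s=156g+78<160g$.

\begin{lemma}
For arbitrarily large integers $q$, there is a handlebody $U$ bounded by $F$ with the following properties, where $Q=kq$ and $W$ is as in Lemma \ref{lem:H}.
\begin{enumerate}
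\item The splitting $(V,W)$ is homeomorphic to the given one.
\item Every meridian of $U$ carries $q$ copies of $\mu$.
\item Some complete system $\beta_0$ of $W$ contains $f_1,f_2,f_3$ and satisfies $i(\alpha,\beta_0)\leq(1+\eta)^3Qs$.
\end{enumerate}
\label{lem:W}
\end{lemma}

\begin{proof}
Choose components $\mu_1,\dots,\mu_r$ of $\mu$ representing its distinct isotopy classes on $F$, and let $n_i$ be the multiplicity of the class of $\mu_i$.
By Lemma \ref{lem:geodesic}, these curves cross $\kappa$ essentially, so none is trivial or isotopic to $m$.
Take a curve $d$ surrounding $m$ with $a_i=i(d,\mu_i)>0$ for all $i$.
For a common multiple $M$ of the $a_i$, put
\[
c=\prod_i T_{\mu_i}^{\,n_iM/a_i}(d).
\]
Since $\mu$ misses $m$, the curve $c$ surrounds $m$ and is a handle curve of $H$.
By Lemma \ref{lem:spiral}, it carries $M-C$ copies of $\mu$.

Place $d$ in minimal position with the $\mu_i$ and off the six disks of $F\setminus\Sigma$, and perform the twists in thin annuli.
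This represents $c$ by a curve in $F\cap\Sigma$ which meets $\alpha$ at most $Ms+C$ times.
Fixing a large $M$, we obtain an integer $N$ such that $c$ carries $N$ copies of $\mu$, and this representative has $|c\cap\alpha|\leq(1+\eta)Ns$.

Apply Proposition \ref{prop:twist} and put $q=pN$.
Then (2) holds, and (1) follows from Lemma \ref{lem:H}.
Place the curves $b_j$ in minimal position with $c$ and off the same six disks.
The curves $T_c^K(b_j)$ then lie in $F\cap\Sigma$, and together with $f_1,f_2,f_3$ they form a complete system $\beta_0$ of $W$.
We have
\[
i(\alpha,\beta_0)\leq k(1+\eta)p\,|c\cap\alpha|+C\leq(1+\eta)^2Qs+C,
\]
which gives (3) for large $p$.
\end{proof}

Call a meridian of $W$ {\it light} if it is null-homotopic in $\Omega$, and {\it heavy} if it is homotopic in $\Omega$ to a meridian of $U$.
The homology class of a light curve is an integral combination of $f_1,f_2,f_3$.
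So a complete system has at most three light curves.
We call it {\it adapted} if it has exactly three.
For example, $\beta_0$ is adapted.

\begin{lemma}
Every meridian of $W$ disjoint from the three light curves of an adapted system is light or heavy.
In particular, the other $k$ curves of the system are heavy.
\label{lem:adapted}
\end{lemma}

\begin{proof}
Adding to $\Omega$ a collar of $F$ in $U$ gives a compression body which deformation retracts to $\Omega$.
Its outer boundary is $\Sigma$, and its inner boundary is a copy of $F$.
The three light curves bound disjoint disks in it.
Cutting along these disks leaves a compression body whose two boundary components have genus $k$, and this is a product.
So a meridian of $W$ disjoint from the three curves is homotopic in $\Omega$ to a simple closed curve on $F$.
If this curve is trivial, the meridian is light.
Otherwise the curve is a meridian of $U$, since $\pi_1(U)\to\pi_1(W)$ is injective.
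\end{proof}

Put $B=Q(s+\frac1{13})$.

\begin{lemma}
Let $\beta$ be adapted.
Consider a sequence of one-sided moves starting at $(\alpha,\beta)$ in which every diagram has fewer than $B$ crossings.
Then, in every diagram of the sequence, the first system is $\alpha$ and the second is adapted.
\label{lem:trap}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:surgery} and induction, it is enough to treat one elementary move.
Put $\beta$ in minimal position with $\alpha$.

Suppose that the move changes $\beta$ into a system $\beta'$ which is not adapted.
By Lemma \ref{lem:adapted}, the system $\beta'$ has $k+1$ heavy curves.
Each is homotopic in $\Omega$ to a geodesic carrying $q$ copies of $\mu$.
So Lemma \ref{lem:shortcut} gives
\[
i(\alpha,\beta')\geq(k+1)qs=Qs+qs>B,
\]
a contradiction.

Suppose that the move changes $\alpha$ into $\alpha'\neq\alpha$.
Apply Lemma \ref{lem:shortcut} to the $k$ heavy curves of $\beta$.
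Since $i(\alpha,\beta)<B$, we have $t<Q/13$.
An arc of $\mu\setminus\kappa$ has at most six turns, and so has total cost at most $12$.
A matching subarc has the same total cost.
By Lemmas \ref{lem:cost} and \ref{lem:cut},
\[
i(\alpha',\beta)\geq Q(s+1)-12t>B,
\]
which is again a contradiction.
\end{proof}

We can now prove the main theorem.
It applies in particular to the standard genus-$g$ splitting of the $3$-sphere.

\begin{theorem}
Let $g\geq30$.
Every genus-$g$ Heegaard splitting which is stabilized at least four times has diagrams, with arbitrarily large numbers $n$ of crossings, with the following properties.
\begin{enumerate}
\item Any sequence of one-sided moves leading to a diagram with fewer than $n$ crossings passes through a diagram with more than $(1+\frac1{160g})n$ crossings.
\item The diagram is pseudominimal but not minimal.
\item The diagram has no cancelling pair.
\end{enumerate}
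\label{thm:main}
\end{theorem}

\begin{proof}
Take $W$ and $\beta_0$ from Lemma \ref{lem:W} with $q$ large, and let $\beta$ be a complete system of $W$ minimizing $n=i(\alpha,\beta)$.
By \eqref{eq:eta} we have $n\leq i(\alpha,\beta_0)<B$.
So Lemma \ref{lem:trap}, applied to the single move $\beta_0\to\beta$, shows that $\beta$ is adapted.
Lemma \ref{lem:shortcut} now gives
\[
Qs\leq n\leq(1+\eta)^3Qs .
\]
In particular $n$ tends to infinity with $q$.

\smallskip
\noindent(1) By the choice of $\beta$, a sequence leading to fewer than $n$ crossings must change $\alpha$.
By Lemma \ref{lem:trap}, it contains a diagram with at least $B$ crossings, and $B>(1+\frac1{160g})n$ by \eqref{eq:eta}.

\smallskip
\noindent(2) Applying (1) to a sequence of one move shows that the diagram is pseudominimal.
The homeomorphism type of the splitting does not depend on $q$, so the diagram is not minimal once $q$ is large.

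\smallskip
\noindent(3) The word $z_{uv}$ has exponent sum $2$ in $x_{uv}$ and $3$ in $y_{uv}$.
Hence an integral combination of $f_1,f_2,f_3$ has algebraic intersection number divisible by $2$ or by $3$ with each special curve, and $0$ with each ordinary curve.
So no light curve meets a curve of $\alpha$ exactly once.

By Lemma \ref{lem:shortcut}, each heavy curve of $\beta$ meets $\alpha$ in $qs+t$ points for some $t\geq0$.
These $k$ numbers $t$ add up to at most $n-Qs$, which is less than $q/2$ by \eqref{eq:eta}.
By the same lemma, each heavy curve contains more than $q/2$ subarcs matching any given arc of $\mu\setminus\kappa$.
Since $\mu$ crosses every curve of $\alpha$, each heavy curve meets every curve of $\alpha$ more than once when $q$ is large.
\end{proof}

\end{document}
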